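\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sys}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Orthogonal trades of polylogarithmic size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_p(k)$ be the Latin square with entries $kr+c$ modulo an odd prime $p$. We ask how few cells of $B_p(1)$ can be changed to give another Latin square orthogonal to $B_p(k)$. For fixed $k$, Cavenagh, Donovan and Demirkale proved a lower bound of order $(\log p)^2/\log\log p$, while the smallest known examples had $2p$ cells. We raise the lower bound to order $(\log p)^2$, and we construct examples with $(\log p)^{O(1)}$ cells for every prime $p$. Thus for each fixed $k$ the smallest orthogonal trade has size $(\log p)^{\Theta(1)}$.
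\end{abstract}

\section{Introduction and Definitions}

Throughout, $p$ is an odd prime, and $B_p(k)$ is the Latin square with symbol $kr+c\in\Z_p$ in cell $(r,c)$. The squares $B_p(1),\dots,B_p(p-1)$ form a complete set of MOLS; the first is abbreviated to $B_p$. Let $2\leq k\leq p-1$. If a Latin square other than $B_p$ is orthogonal to $B_p(k)$, the set $T$ of cells in which it differs from $B_p$ is an {\em orthogonal trade} of index $(1,k)$. The symbols of $T$ are those which $B_p$ has in these cells. We write $f(p,k)$ for the least size of such a trade.

Without the orthogonality condition, the least number of cells to be changed has order $\log p$. The lower bound is due to Dr\'apal and Kepka \cite{DK} (see also Cavenagh \cite{Cav}) and the upper bound to Szabados \cite{Sz}. Orthogonal trades in $B_p$ were introduced by Cavenagh, Donovan and Demirkale \cite{CDD}. Their main theorem is that
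\begin{equation}
f(p,k)>\frac{\log p\,\log_K p}{\log\log_K p},\qquad K=\min\{k,k^{-1}\},
\label{old}
\end{equation}
where $k^{-1}$ is the least positive inverse of $k$ modulo $p$. Exchanging two symbols shows that $f(p,k)\leq 2p$. The trades constructed in \cite{CDD} are larger than this, and the computations there show that $2p$ is the minimum for $p=5,7,11$. We know of no later improvement to either bound.

We improve both. Define the {\em height} $H$ of $k$ to be the least value of $\max\{|a|,|b|,|a-b|\}$ over integers $a,b$ with $a\equiv kb\pmod p$ and $p\nmid b$. Then $2\leq H\leq K$. The height can be much smaller than $K$; for example, $k=p-1$ has height $2$.

\begin{theorem}
If $k$ has height $H$, then $f(p,k)>\frac25(\log_H p)^2$.
\label{lower}
\end{theorem}

\begin{theorem}
For each $H\geq2$ there is a constant $C$ such that $f(p,k)\leq C(\log p)^C$ for every odd prime $p$ and every $k$ of height $H$.
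\label{upper}
\end{theorem}

So for fixed $k$ the denominator in (\ref{old}) can be removed, and no further improvement can go beyond a fixed power of $\log p$. We do not determine the correct power: our constant $C$ is very large.

Section 2 restates the problem, and Section 3 proves Theorem \ref{lower}. In Section 4 we show that a ``trade'' which uses each cell a bounded number of times can be converted to a genuine trade. Sections 5 and 6 construct such an object.

\section{Orthogonal trades as sets of fans}

In this section we choose coordinates in which the rows, the columns and the symbols of $B_p(k)$ are treated alike.

Let $a,b$ attain the height of $k$. For a cell $(r,c)$ put $s=r+c$ and $y'=(a-b)r$. Then $r$, $c$ and $kr+c$ are non-zero multiples of $y'-\lambda s$ for $\lambda=0$, $a-b$ and $-b$ respectively. Let $\lambda_0$ be the middle one of these three distinct integers, and put $y=y'-\lambda_0s$. We identify the cell with the point $(s,y)$, calling $s$ its {\em symbol} and $y$ its {\em position}. The rows, the columns and the symbol classes of $B_p(k)$ are now the lines $y-\lambda s=\text{constant}$ with slope
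$$\lambda\in\Lambda:=\{-\alpha,0,\beta\},$$
where $\alpha,\beta$ are positive integers and $\alpha+\beta=H$.

Let $V$ be $\Z$ or a vector space over $\Z_p$. The {\em fan} with {\em apex} $z=(s,y)\in V^2$ and {\em step} $d\in V\setminus\{0\}$ consists of $z$ and the three {\em feet}
$$z_\lambda=(s+d,\ y+\lambda d),\qquad \lambda\in\Lambda.$$
These four points are distinct, and we say that they play the four {\em roles} in the fan. An integer combination of fans is {\em balanced} if each point plays all four roles equally often, counting with coefficients. A {\em multitrade} over $V$ is a finite, non-empty, balanced multiset of fans. Its {\em size} is the number of fans, and the {\em load} of a point is the number of times that it is an apex.

\begin{lemma}
The orthogonal trades of index $(1,k)$ are precisely the sets of apexes of multitrades over $\Z_p$ with all loads at most $1$.
\label{fans}
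\end{lemma}

\begin{proof}
Take an array which differs from $B_p$ exactly on $T\neq\emptyset$. To each $z\in T$ attach the fan with apex $z$ whose step is the new symbol minus the old one. Then $z_\lambda$ is the cell, on the line of slope $\lambda$ through $z$, which originally held the new symbol of $z$. So every line of slope $\lambda$ still contains each symbol once if and only if $z\mapsto z_\lambda$ is a permutation of $T$.
\end{proof}

\section{A lower bound for the smallest orthogonal trade}

In this section we prove Theorem \ref{lower}. As in \cite{Cav,CDD}, we find a non-zero determinant which is divisible by $p$. The new point is to take the steps at a single symbol as unknowns, so that the other columns contribute nothing to the estimate.

\begin{lemma}
Let $T$ be an orthogonal trade of index $(1,k)$ with $N$ distinct symbols, one of which occurs exactly $m$ times. Then $p\leq(Hm/\ell)^\ell$ for some integer $\ell$ with $1\leq\ell\leq\min\{m,N-1\}$.
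\label{det}
\end{lemma}

\begin{proof}
Let $\sigma$ be this symbol. Each $(\sigma,y)\in T$ is the foot of slope $0$ in a unique fan, whose step we denote by $d(y)$. By Lemma \ref{fans}, the maps $\phi(y)=y-\alpha d(y)$ and $\psi(y)=y+\beta d(y)$ permute the $m$ positions of these cells. Let $R$ be an orbit of $\langle\phi,\psi\rangle$. Let $d_1,\dots,d_\ell$ be the distinct values of $d$ on $R$, and let $d_j$ be taken $m_j$ times. The symbols $\sigma,\sigma-d_1,\dots,\sigma-d_\ell$ are distinct and occur in $T$, so $\ell\leq N-1$.

Fix $y_0\in R$. Introduce unknowns $\delta_1,\dots,\delta_\ell$ and $\xi_y$ for $y\in R\setminus\{y_0\}$, and put $\xi_{y_0}=0$. For each $y\in R$, with $d(y)=d_j$, impose the equations
$$\xi_{\phi(y)}-\xi_y+\alpha\delta_j=0,\qquad \xi_{\psi(y)}-\xi_y-\beta\delta_j=0.$$
A real solution satisfies $H\xi_y=\beta\xi_{\phi(y)}+\alpha\xi_{\psi(y)}$, so the set on which $\xi$ is largest is closed under $\phi$ and $\psi$. Hence $\xi=0$, and then $\delta=0$. We may therefore select rows of the coefficient matrix which form a non-singular square matrix $A$. Modulo $p$ there is the non-zero solution $\xi_y=y-y_0$, $\delta_j=d_j$, so $p$ divides $\det A$.

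The absolute values in column $\delta_j$ sum to at most $Hm_j$. Expand $\det A$ along these $\ell$ columns. Each remaining minor is a minor of the incidence matrix of a directed graph, and so is $0$ or $\pm1$. Thus
$$p\leq|\det A|\leq\prod_{j=1}^{\ell}Hm_j\leq(Hm/\ell)^\ell$$
by the inequality of arithmetic and geometric means.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Apply Lemma \ref{det} to a least frequent symbol, so that $|T|\geq Nm>\ell m$. Put $x=\log_Hp$ and $v=x/\ell$. If $v\leq1$ then $\ell m\geq\ell^2\geq x^2$. Otherwise $m\geq\ell H^{v-1}\geq \ell\, 2^{v-1}$, so $\ell m\geq x^2\,2^{v-1}/v^2$. The least value of $2^{v-1}/v^2$ for $v>0$ is $(\mathrm{e}\log2)^2/8>2/5$.
\end{proof}

When $H$ is large, (\ref{old}) can be stronger than Theorem \ref{lower}. The following bound contains both, up to a constant factor.

\begin{corollary}
There is an absolute constant $c>0$ such that
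$$f(p,k)\geq \frac{c\,\log p\,\log_Hp}{\log\min\{H,\,2+\log_Hp\}}.$$
\end{corollary}

\begin{proof}
If the minimum is $H$, this is Theorem \ref{lower}. Otherwise we argue as in \cite{CDD}. A Latin trade $T$ in $B_p$ with $N$ symbols has $|T|\geq(N-1)p^{1/(N-1)}$, by \cite{Cav}. So $|T|\geq (x/\log x)\log p$, where $x=|T|/(N-1)$. If a least frequent symbol occurs $m$ times, then $x\geq m\geq3$. Also $m\geq\frac12\log_Hp$ by Lemma \ref{det}, since $(m/\ell)^\ell\leq2^m$. As $x/\log x$ increases for $x\geq3$, the result follows.
\end{proof}

\section{Orthogonal trades via multitrades}

Our aim in this section is to remove repeated points from a multitrade. The idea of turning a multiple cover into an exact one by passing to a Cartesian power comes from the tiling theorems of Gruslys, Leader and Tan \cite{GLTan} and Gruslys, Leader and Tomon \cite{GLTom}. We need the power to be bounded, and we use a different construction.

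\begin{theorem}
For each $\mu$ there is a constant $C_\mu$ with the following property. If there is a multitrade over $\Z_p$ of size $n$ with all loads at most $\mu$, and $n^{2C_\mu}<p$, then $f(p,k)\leq n^{C_\mu}$.
\label{simple}
\end{theorem}

\begin{proof}
Each point shares a fan with at most $12\mu$ others. So we may colour the points with $12\mu+1$ colours in such a way that every fan has four different colours.

We describe a step which applies to any multitrade $\F$, over any vector space $V$, which has such a colouring and has loads at most $\mu$. Suppose that some red point has load at least $2$. For every such red point, choose four fans in which it plays the four different roles. No fan is chosen twice, since a fan has at most one red point. Let $\F_0$ consist of the chosen fans, and let $\F_1=\F-\F_0$.

The {\em type} of a point is its colour together with the four numbers of times that it plays each role in $\F_0$. Call a type {\em uneven} if these four numbers are not all equal. Let $W_1,\dots,W_r$ be the classes of points having the various uneven types which occur. Then $r\leq(12\mu+1)(\mu+1)^4$, and no $W_i$ contains a red point.

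We form a multitrade over $V^{r+1}$, writing its points as $(z_0,\dots,z_r)$ with $z_i\in V^2$. Take a permutation $\pi$ of $\{0,\dots,r\}$ and points $w_i\in W_i$ for $1\leq i\leq r$. These determine a {\em sheet}: the copy of $V^2$ on which $z_{\pi(i)}=w_i$ for $i\geq1$ and $z_{\pi(0)}$ is free. On each sheet place a copy of $\F_0$ if $\pi$ is even, and a copy of $\F_1$ if $\pi$ is odd. Consider a point of a sheet, with free coordinate $z$.

If $z$ lies in no $W_i$, the point is on only one sheet. It plays all four roles equally often, and its load is that of $z$ in $\F_0$ or in $\F_1$.

If $z\in W_i$, exactly two coordinates of the point lie in $W_i$. The point is then on exactly two sheets, whose permutations differ by a transposition. Let $z'$ be its free coordinate on the even sheet and $z''$ its free coordinate on the odd sheet. As $z'$ and $z''$ have the same type, the point plays each role as often as $z''$ does in $\F_0+\F_1=\F$.

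So the result is a multitrade, of size at most $(r+1)!\,|\F|^{r+1}$. Give each point the colour of its free coordinate. This is well defined, and every fan again has four colours. The largest load in each colour has not increased. The largest red load has decreased, because a red point of load $j\geq2$ in $\F$ has load $1$ in $\F_0$ and load $j-1$ in $\F_1$.

After at most $\mu(12\mu+1)$ steps, using each colour in turn as red, we reach a multitrade with all loads at most $1$ over some vector space $V$. Its size is $n'\leq n^{C_\mu}$ for a suitable $C_\mu$. Apply a uniformly random linear map $V\to\Z_p$ to both symbols and positions. Two given points collide with probability at most $1/p$. Since $\binom{n'}2<p$, some such map is injective on the $n'$ points, and in particular keeps all steps non-zero. Now apply Lemma \ref{fans}.
\end{proof}

\section{Strands and jumps}

In this section we work over $\Z$. Exchanging two symbols along an arithmetic progression of positions gives an infinite balanced set of fans. We show how to make the progression jump backwards, at the cost of a few fans with negative coefficient.

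A {\em link} is a pair of symbols $(\sigma,\sigma')$ with positive {\em length} $\sigma'-\sigma$. A fan is {\em on} this link if its apex has one of the two symbols and its feet have the other. The position of a fan is that of its apex, so each link has two fans at each position. Write $[z,\tau]$ for the fan with apex $z$ whose feet have symbol $\tau$; this is taken to be zero if $z$ itself has symbol $\tau$.

Put $X=\alpha\beta$ and $\kappa=XH$. For $t\in\Z$ let $\bar t=\min\{\max\{t,0\},H\}$, and define
$$w_t=X\bar t,\qquad x_t=\min\{\beta\bar t,\ \alpha(H-\bar t)\},\qquad x'_t=\min\{\alpha\bar t,\ \beta(H-\bar t)\}.$$
Thus $x_t,x'_t\in\{1,\dots,X\}$ when $0<t<H$, and $x_t=x_t'=0$ otherwise. For all $t\in\Z$ and $\lambda\in\Lambda$,
\begin{equation}
w_t-\lambda x'_t=w_{t-\lambda}+\lambda x_{t-\lambda}.
\label{ramp}
\end{equation}
Indeed, for $\lambda=\beta$ both sides equal $\beta H\min\{\max\{t-\beta,0\},\alpha\}$, and for $\lambda=-\alpha$ both sides equal $\alpha H\min\{\max\{t,0\},\beta\}$.

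A {\em strand} on a link $(\sigma,\sigma')$ of length $d$ is specified by a position $y_0$ and a possibly empty set of {\em jumps}. Jump $j$ has a starting time $n_j\in\Z$ and a positive integer size $e_j$, and the starting times differ by at least $H$. For $n\in\Z$ define positions $y_n$ by
$$y_{n+1}-y_n=\begin{cases}d-Xe_j&\text{if }n_j\leq n<n_j+H\text{ for some }j,\\ d&\text{otherwise.}\end{cases}$$
So a jump of size $e$ sets the strand back by $\kappa e$. Put
$$P_n=\Big(\sigma+\sum_jx_{n-n_j}e_j,\ y_n\Big),\qquad P'_n=\Big(\sigma'-\sum_jx'_{n-n_j}e_j,\ y_n\Big).$$
We identify the strand with the sum
\begin{equation}
\sum_n\big([P_n,\sigma']+[P'_n,\sigma]-[P_n,\sigma]-[P'_n,\sigma']\big).
\label{strand}
\end{equation}
We use two kinds of strand. In the first, $y_n$ is strictly increasing and the sum is over $\Z$. In the second, called a {\em loop}, the points $P_n$ and $P_n'$ are periodic in $n$ and the sum is over one period.

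Call a time {\em ordinary} unless it is $n_j+t$ with $0<t<H$. At an ordinary time $n$, the summand is just the two fans on $(\sigma,\sigma')$ at position $y_n$. At time $n=n_j+t$ it contains two negative fans. They have position $y_n$ and lie on the links
\begin{equation}
(\sigma,\ \sigma+x_te_j)\quad\text{and}\quad(\sigma'-x'_te_j,\ \sigma').
\label{debts}
\end{equation}

\begin{lemma}
Every strand is balanced.
\label{bal}
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda$. Applying (\ref{ramp}) to each jump shows that $y-\lambda s$ takes the same value at $P'_n$ and at $P_{n-\lambda}$. So for $\tau\in\{\sigma,\sigma'\}$, the fans $[P'_n,\tau]$ and $[P_{n-\lambda},\tau]$ have the same foot of slope $\lambda$, and they occur in (\ref{strand}) with opposite signs. The apexes cancel within each summand. Here we count a zero term $[z,\tau]$ as having $z$ in all four roles, which does not affect balance.
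\end{proof}

We will cancel a negative fan by passing a loop through it. The next lemma controls the negative fans of that loop.

\begin{lemma}
Let a link have length $d$, and let $m$ be the additive order of $d$ modulo a positive integer $D$. Let $g$ be a multiple of $D$ with $(m+H)d<\kappa g/2$. Let $y\in\Z$ and $y^*\in y+d\Z+D\Z$. Then there is a loop on this link, with period at most $m\kappa g/D$ and all jumps of size $g$, such that:
\begin{enumerate}
\item[{\rm(L1)}] time $0$ is ordinary and $y_0=y$;
\item[{\rm(L2)}] $y_{n_j+t}\equiv y^*+td\pmod D$ for all $j$ and $0<t<H$;
\item[{\rm(L3)}] all positions are within $\kappa g$ of $y$, and none occurs more than $H$ times in a period.
\end{enumerate}
\label{loop}
\end{lemma}

\begin{proof}
Put $J=\kappa g$ and $y_0=y$, and choose $n^*$ with $y+n^*d\equiv y^*\pmod D$. For $j\in\Z$, let $n_j$ be the least integer with $n_j\equiv n^*\pmod m$ and $n_jd\geq(j+\frac12)J$. Then $(n_j+H)d<(j+1)J$, so the jumps do not overlap and (L1) holds. For $jJ\leq nd<(j+1)J$ we have
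\begin{equation}
y_n=y+nd-jJ-w_{n-n_j}g.
\label{pos}
\end{equation}
This gives (L2) and the first part of (L3).

Let $\nu$ be the order of $d$ modulo $J$. It is a multiple of $m$ and is at most $mJ/D$. Adding $\nu$ to $n_j$ gives $n_{j+\nu d/J}$, so by (\ref{pos}) the strand has period $\nu$. Finally, $y_n\equiv y+nd-w_tg\pmod J$ for some $t$ with $0\leq t<H$, and the pair $(y_n,t)$ determines $n$ modulo $\nu$.
\end{proof}

\section{A construction for a small orthogonal trade}

In this section we prove the following theorem. All implied constants depend only on $H$, and $p$ is assumed to be large in terms of $H$.

\begin{theorem}
There is a multitrade over $\Z_p$ of size $(\log p)^{O(1)}$ in which all loads are $O(1)$.
\label{multi}
\end{theorem}

Together with Theorem \ref{simple}, this proves Theorem \ref{upper} for large $p$. The remaining primes are covered by the bound $f(p,k)\leq2p$.

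The plan is as follows. We take a product $D$ of small primes with $p/D=(\log p)^{O(1)}$. A strand whose link has length divisible by $D$ travels a distance $p$ in few steps, but it does not close up modulo $p$. We correct its position by jumps, one prime factor of $D$ at a time. The negative fans of these jumps are cancelled by loops, and the negative fans of the loops are cancelled by strands of the original kind. The main task is to find a small system of strands which supplies all of its own needs in this way.

Put $Q=\lceil2\log p\rceil$, $C_2=4H$ and $C_1=2H(C_2+2)$. Let $q_1<q_2<\cdots$ be the primes exceeding $2X$; note that $2X\geq H$. Let $D=q_1\cdots q_L$, where $L$ is as large as possible subject to $D\leq p/Q^{10C_1}$. By the prime number theorem $q_{L+1}\leq Q$, so
$$L\leq Q\qquad\text{and}\qquad Q^{10C_1}\leq p/D<Q^{10C_1+1}.$$
For an integer $z$, let $\supp z$ be the set of primes dividing $D$ which do not divide $z$. At most $Q^{2n}$ residues modulo $D$ have support of size at most $n$. Call a pair of integers $(s,z)$ {\em admissible} if
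$$|\supp s|\leq C_1\qquad\text{and}\qquad|\supp z\setminus\supp s|\leq C_2,$$
and {\em strictly admissible} if both inequalities are strict. A strictly admissible pair stays admissible when $s$ is changed modulo just one of the primes. Let
$$\mathcal X=\{x_t\mid 0<t<H\}\cup\{-x'_t\mid 0<t<H\}.$$
This set has at most $2H-2$ elements, which are distinct and non-zero modulo each $q_i$.

\begin{lemma}
Let $(s,z)$ be admissible and let $q$ be a prime dividing $D$. Then there is an integer $e$ with $0<e<D$ whose support $E$ contains $q$, has size at most $C_1$, and satisfies the following. For each $x\in\mathcal X$ there is an integer $z^*$ with $\supp(z^*-z)\subseteq E$ such that, for $0<t<H$,
\begin{enumerate}
\item[{\rm(A1)}] $(s,\ z^*+t|x|e)$ is admissible;
\item[{\rm(A2)}] $(s+xe,\ z^*+t|x|e)$ is strictly admissible.
\end{enumerate}
\label{choice}
\end{lemma}

\begin{proof}
Let $S=\supp s\setminus\{q\}$ and $R=(\supp z\setminus\supp s)\cup\{q\}$, so $|R|\leq C_2+1$. If $|S|\geq(2H-2)(C_2+2)$, choose disjoint sets $S_x\subseteq S$ of size $C_2+2$, one for each $x\in\mathcal X$. Otherwise let every $S_x$ be empty. By the Chinese remainder theorem, choose $e$ to be $1$ modulo the primes of $R$, to be $-s/x$ modulo the primes of $S_x$, and to be $0$ modulo the other primes of $D$. Then $E=R\cup\bigcup_xS_x$, and $|E|<C_1$.

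Fix $x\in\mathcal X$. The support of $s+xe$ is $(S\setminus S_x)\cup R$, except that $q$ may be missing. This set has fewer than $C_1$ elements: in the first case because $|S_x|>|R|$, and in the second because $|S|+|R|<C_1$.

Start with $z^*=z$, and treat the two sets $I=R$ and $I=S_x$ as follows. If $|I|\geq4(H-1)$, allot four primes of $I$ to each $t\in\{1,\dots,H-1\}$, using no prime twice. Change $z^*$ to be $-t|x|e$ modulo the primes allotted to $t$. Whether or not this is done, for each $t$ the support of $z^*+t|x|e$ contains at most $C_2-2$ primes of $I$.

This support is contained in $S\cup R$. Its part outside $\supp s$ therefore lies in $R$, which gives (A1). Its part outside $\supp(s+xe)$ lies in $S_x\cup\{q\}$, and so has at most $C_2-1$ elements. This gives (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
For $0\leq i<L$, choose $\rho_i$ congruent to $p$ modulo $q_1,\dots,q_i$ and to $0$ modulo $q_{i+1},\dots,q_L$. Extend the sequence to all $i\in\Z$ by $\rho_{i+L}=\rho_i+p$. Then $\supp(\rho_i-\rho_{i-1})=\{q_i\}$, where the subscript of $q_i$ is taken modulo $L$. Put
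$$u=Q^{C_1+1}D\qquad\text{and}\qquad I_i=[(i-1)p/L,\ ip/L).$$

\medskip\noindent{\em The main strands.}
Let {\em zone} $i$ be the interval $[A,A')=I_{i-1}\cup I_i\cup I_{i+1}$. A {\em main link} of this zone is a link $(\sigma,\sigma')$ with both symbols in the zone and
$$\sigma'-\sigma\in\{u,2u,\dots,X^2u\},\qquad\sigma<A'-Xu,\qquad\sigma'\geq A+Xu.$$
Since $p/L$ is much larger than $u$, main links have the following properties.
\begin{enumerate}
\item[(M1)] If $(\sigma,\sigma')$ is a main link of zone $i$, there are $g,g'\in\{u,Xu\}$ such that $(\sigma,\sigma+vg)$ and $(\sigma'-vg',\sigma')$ are main links of zone $i$ for $1\leq v\leq X$.
\item[(M2)] If $\tau\in I_i$ and $g\in\{u,Xu\}$, then $(\tau,\tau+vg)$ and $(\tau-vg,\tau)$ are main links of zone $i$ for $1\leq v\leq X$.
\end{enumerate}
In (M1), take $g=u$ if $\sigma\geq A+Xu$ and $g=Xu$ otherwise. Likewise, take $g'=u$ if $\sigma'<A'-Xu$ and $g'=Xu$ otherwise.

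For $0\leq j\leq L$ we define a system $\Sys_j$ of strands without jumps. For each zone $i\in\{1,\dots,L\}$ and each of its main links $(\sigma,\sigma')$, it contains one strand for each residue class of positions $y$ modulo $\sigma'-\sigma$ such that
$$(\sigma-\rho_i,\ y-\rho_j)\quad\text{is admissible.}$$
This condition depends only on $\sigma$ and $y$ modulo $D$. When fans are added together, we read their symbols modulo $p$. Thus zones $i$ and $i+L$ would contribute the same strands, and each symbol lies on $O(1)$ main links. Positions remain integers for now.

Let $M$ be a constant, to be chosen below. For $1\leq j\leq L$ we insert jumps so that $2M$ copies of $\Sys_{j-1}$, entering the range of positions $I_j$, leave it as $2M$ copies of $\Sys_j$. Since $\Sys_L$ is $\Sys_0$ with all positions increased by $p$, we can then repeat the whole pattern with period $p$.

\medskip\noindent{\em The jumps.}
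Take a strand of $\Sys_{j-1}$ on a main link $(\sigma,\sigma')$ of zone $i$, passing through position $y$. Apply Lemma \ref{choice} with
$$s=\sigma-\rho_i,\qquad z=y-\rho_{j-1},\qquad q=q_j,$$
making choices which depend only on $q$ and the residues of $s$ and $z$ modulo $D$. Let $m\leq Q^{C_1}$ be the product of the primes in $E$. Modulo $D$, each of $\kappa e$ and $xe$ (for $x\in\mathcal X$) generates the group of all $m$ residues with support in $E$. So there is an integer $h$ with $0\leq h<m$ and
$$-h\kappa e\equiv\rho_j-\rho_{j-1}\pmod D.$$
Give the strand $h$ jumps of size $e$. Its positions still increase, since $Xe<u$. All the strands on this link whose positions are congruent to $y$ modulo $D$ are set back by the same amount. They therefore become exactly the strands with positions congruent to $y+\rho_j-\rho_{j-1}$ modulo $D$. In this way $\Sys_{j-1}$ becomes $\Sys_j$.

We next say where the jumps occur. Divide the $2M$ copies into two {\em teams} of $M$ copies each. The first team makes its jumps in the first half of $I_j$, while the second team rests. In the second half they exchange parts. So throughout either half, the resting team consists of $M$ copies of $\Sys_{j-1}$ or of $\Sys_j$. Write $\rho$ for $\rho_{j-1}$ or $\rho_j$ accordingly.

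Sort the strands of the moving team into {\em groups} by the value of $\lfloor\sigma/u\rfloor$, with $\sigma$ reduced to $[0,p)$. A group uses $O(Q^{2C_1}u/D)$ links, and each link carries $O(MQ^{2C_1+2C_2}u/D)$ strands. So a group must make at most $Q^{8C_1}$ jumps. Each half of $I_j$ contains more than $Q^{8C_1}$ disjoint intervals of length $Qu$, which we call {\em slots}. Each group deals with its strands one after another, making at most one jump per slot. A jump starts at the first position of its strand beyond the midpoint of the slot, so it takes place within distance $O(u)$ of that midpoint.

\medskip\noindent{\em The loops.}
Consider a negative fan arising from a jump of the strand above. By (\ref{debts}), it lies on a link $(\sigma,\tau)$ with $\tau=\sigma+xe$, or on a link $(\tau,\sigma')$ with $\tau=\sigma'+xe$, for some $x\in\mathcal X$. This link has length $d=|x|e$. The position $\tilde y$ of the fan satisfies $\supp(\tilde y-y)\subseteq E$. Let $z^*$ be given by Lemma \ref{choice} for this $x$, and put $y^*=\rho+z^*$. Since $q_j\in E$, we have $\supp(y^*-\tilde y)\subseteq E$, that is, $y^*\in\tilde y+d\Z+D\Z$.

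Apply Lemma \ref{loop} to this link, with positions $\tilde y$ and $y^*$. As the jump size use $g$ from (M1) for a link $(\sigma,\tau)$, and $g'$ for a link $(\tau,\sigma')$. The lemma applies because $(m+H)XD<\kappa u/2$. Add the resulting loop. By (L1) it cancels the given negative fan.

We claim that every negative fan of the loop occurs in each of the $M$ resting copies. By (L2) and (L3), such a fan lies in the same slot, at a position congruent to $\rho+z^*+t|x|e$ modulo $D$, where $0<t<H$. By (\ref{debts}) there are two possibilities for its link.

First, the link may be attached to the end $\sigma$ or $\sigma'$ of the loop's link. Then it is a main link of zone $i$ by (M1), and the claim follows from (A1).

Otherwise it is attached to $\tau$. Since $\sigma<\tau<\sigma'$, we have $\tau\in I_{i'}$ for some $i'$ with $|i'-i|\leq1$. By (M2) the link is a main link of zone $i'$. Now $\tau-\rho_{i'}$ is congruent to $s+xe$ modulo all but at most one of the primes of $D$, so the claim follows from (A2).

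\medskip\noindent{\em Counting.}
Each jump of a main strand has $2H-2$ loops. By (L3), the jump and its loops together have $O(1)$ fans at any one position. All these fans lie in the slot of the jump, and their symbols are within $O(u)$ of $\sigma$. Each group makes at most one jump per slot. Hence any point is the apex of $O(1)$ fans belonging to jumps and loops, and this bound does not depend on $M$. Choose $M$ to exceed it. By the claim, the sum of all main strands and loops then has no negative coefficient and is not zero. It is balanced by Lemma \ref{bal}.

The ordinary fans of main strands also contribute $O(1)$ to each load. Indeed, for a given main link and a given one of the $2M$ copies, a position lies on at most three strands: one which has not yet moved, one which is being moved, and one which has finished.

The sum has period $p$ in the positions, and all its steps are $O(u)$, hence non-zero modulo $p$. Taking the fans of one period and reducing modulo $p$ gives a multitrade over $\Z_p$ with loads $O(1)$. Since $p/D=Q^{O(1)}$, there are $Q^{O(1)}$ main strands, each with $Q^{O(1)}$ fans per period, and each loop has $Q^{O(1)}$ fans. So the size is $Q^{O(1)}=(\log p)^{O(1)}$.
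\end{proof}

It remains open whether $f(p,k)=O((\log p)^2)$ for fixed $k$. We also do not know whether one power of $\log p$ bounds $f(p,k)$ for all $k$ at once.

\end{document}
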